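\documentclass[10pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}

\theoremstyle{definition}
\newtheorem{ex}[thrm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\zz}{\mathfrak{z}}
\newcommand{\e}{\mathbf{e}}

\title[Elementary construction of half-integral weight products]{An elementary construction of Borcherds products of half-integral weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the criterion of Wang and Williams for an even lattice with two hyperbolic planes to carry a holomorphic Borcherds product of half-integral weight. The input of the lift is written down as a finite average of products of a single Jacobi form of index $4$.
\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be an even lattice whose signature is $(l,2)$. Borcherds \cite{Borcherds} constructed modular forms on the orthogonal group of $L$ whose weights and divisors are prescribed by the Fourier coefficients of an input form. The weight is half of the constant term of the input, and the product is holomorphic if the singular coefficients are non-negative. To obtain a holomorphic product of \emph{half-integral weight}, meaning weight in $\frac12+\Z$, one must therefore control a parity and a set of signs at once. Wang and Williams \cite{WW} determined when this is possible for lattices containing two copies of the even unimodular hyperbolic plane $U$.

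\begin{thrm}[Wang--Williams]\label{main}
Let $K$ be a positive-definite even lattice with inner product $\langle -,-\rangle$, and put $L=K\oplus 2U$. Then these two conditions are equivalent: \\
(i) there is a holomorphic Borcherds product of half-integral weight on $L$; \\
(ii) $8$ divides $\langle x,y\rangle$ for every $x,y\in K$.
\end{thrm}

The implication (i) $\Rightarrow$ (ii) comes from a congruence of Borcherds, and the main point is the converse. The proof in \cite{WW}, which is the only one we know of, starts from products of the weak Jacobi form $\phi_{0,4}$ and then applies four general results. Poles are removed by Bruinier's theorem that every Borcherds product is a quotient of holomorphic ones \cite{Bruinier}, which rests on the coefficient formulas for vector-valued Eisenstein series \cite{BK}. The lattice $K(1/8)$ is embedded in an odd unimodular lattice by a theorem of Conway and Sloane \cite{CS}. Genus theory relates that lattice to $\Z^N$. Finally, Ma's theorem on quasi-pullbacks \cite{Ma} brings the product back to $L$.

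The proof in this note needs none of these four results. Besides Borcherds' theorem, which defines the objects in question, it uses only classical facts about $E_2$, $\Delta$ and theta series. There are two ideas. First, we ask that \emph{all} Fourier coefficients of the input be non-negative. This property is inherited by products, so it has to be arranged only once, in rank one. Second, we pass to a sublattice of $K$ instead of a larger lattice. The parity of the constant term survives averaging over a group of odd order, so $K$ may be replaced by any sublattice of odd index, and a sublattice with a nearly orthogonal basis is handled by completing squares.

Several ingredients are borrowed. Multiplying copies of $\phi_{0,4}$ is the starting point of \cite{WW}. Correcting signs by adding a form with positive coefficients is the idea behind Bruinier's theorem. The average in Step 3 is the Jacobi form version of the usual pushforward of vector-valued modular forms to an overlattice (see e.g.\ \cite{Ma}), and diagonal dominance is a familiar tool for writing quadratic forms as sums of squares (see e.g.\ \cite[Section 5]{BCIL}). For (i) $\Rightarrow$ (ii) we claim nothing new; we include the known short argument so that the proof is complete.

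\section{Preliminaries}

Let $K$ be a positive-definite even lattice, $K'$ its dual, and $Q(x)=\langle x,x\rangle/2$. Write $\e(x)=e^{2\pi i x}$, and let $\mathbb{H}$ be the upper half-plane. For a function $\phi$ on $\mathbb{H}\times(K\otimes\mathbb{C})$, a matrix $A=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\mathrm{SL}_2(\Z)$ and a pair $X=(\lambda,\mu)\in K\times K$, put
\begin{align*}
(\phi|A)(\tau,\zz)&=\e\Big(-\frac{c\,Q(\zz)}{c\tau+d}\Big)\,\phi\Big(\frac{a\tau+b}{c\tau+d},\frac{\zz}{c\tau+d}\Big),\\
(\phi|X)(\tau,\zz)&=\e\big(Q(\lambda)\tau+\langle\lambda,\zz\rangle\big)\,\phi(\tau,\zz+\lambda\tau+\mu).
\end{align*}
As $K$ is even, this is an action of the Jacobi group $\mathrm{SL}_2(\Z)\ltimes(K\times K)$. That is, with $XA=(a\lambda+c\mu,\,b\lambda+d\mu)$,
\begin{equation}\label{action}
(\phi|X)|Y=\phi|(X+Y),\qquad (\phi|X)|A=(\phi|A)|(XA).
\end{equation}

All our Jacobi forms are weakly holomorphic of weight $0$. Thus a \emph{Jacobi form of index $K$} is a holomorphic function that is invariant under this action and has an expansion
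$$\phi(\tau,\zz)=\sum_{n\ge n_0}\sum_{\ell\in K'}c(n,\ell)\,q^n\zeta^\ell,\qquad q=\e(\tau),\quad \zeta^\ell=\e(\langle\ell,\zz\rangle),$$
for some $n_0\in\Z$. Invariance under $-I$ and $K\times K$ shows that
\begin{equation}\label{coeff}
c(n,-\ell)=c(n,\ell),\quad\text{and $c(n,\ell)$ depends only on $n-Q(\ell)$ and $\ell+K$.}
\end{equation}
Since $K'/K$ is finite, $n-Q(\ell)$ is bounded below on the support of $c$. In particular, only finitely many $\ell$ occur for each $n$.

By the theta decomposition, these Jacobi forms correspond bijectively to Borcherds' vector-valued input forms for $L=K\oplus 2U$. His theorem (\cite[Theorem 13.3]{Borcherds}; see \cite[Theorem 4.2]{Gritsenko} for this formulation) reads as follows. \emph{If $c(n,\ell)\in\Z$ whenever $n\le Q(\ell)$, then $\phi$ lifts to a nonzero meromorphic modular form of weight $c(0,0)/2$, with a multiplier system, on the Type IV domain of $L$. The multiplicity of each component of its divisor is a sum of coefficients $c(n,\ell)$ with $n<Q(\ell)$.} These lifts are the \emph{Borcherds products} on $L$.

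When $K=\Z$ and $Q(x)=mx^2$, we speak of \emph{index $m$} as in \cite{EZ}, and we expand in the monomials $q^n\zeta^r$ with $\zeta=\e(z)$ and $r\in\Z$. We need two classical examples. The first is the quotient of odd Jacobi theta functions
\begin{equation}\label{phi04}
\phi_{0,4}(\tau,z)=\frac{\vartheta(\tau,3z)}{\vartheta(\tau,z)}=(\zeta^{-1}+1+\zeta)\prod_{n=1}^\infty\frac{(1-q^n\zeta^3)(1-q^n\zeta^{-3})}{(1-q^n\zeta)(1-q^n\zeta^{-1})}.
\end{equation}
It is a Jacobi form of index $4$ \cite[Example 2.3]{GN}, and $\phi_{0,4}(\tau,0)=3$. For the second, fix a root $\alpha$ of the even unimodular lattice $3E_8$ of rank $24$, and put $P=\prod_{n\ge1}(1-q^n)^{-1}$, so that $\Delta^{-1}=q^{-1}P^{24}$. Then
$$\psi(\tau,z)=\frac{1}{\Delta(\tau)}\sum_{x\in 3E_8}q^{\langle x,x\rangle/2}\zeta^{\langle x,\alpha\rangle}$$
is a Jacobi form of index $1$ \cite[\S 7]{EZ} with integral coefficients. Each of the values $-1,0,1$ is taken by $\langle x,\alpha\rangle$ at some root $x$, so
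\begin{equation}\label{psi}
\psi\ \ge\ (\zeta^{-1}+1+\zeta)\,P\qquad\text{coefficient by coefficient.}
\end{equation}

\section{Proof of Theorem \ref{main}}

(i) $\Rightarrow$ (ii): We derive Borcherds' congruence \cite[Theorem 11.2]{Borcherds} in the manner of \cite[Proposition 2.6]{Gritsenko} and \cite[Corollary 4.5]{Wang}. Let $\phi$ be the input of a product of half-integral weight, so that $c(0,0)$ is odd. The series $E_2=1-24\sum_{n\ge1}\sigma_1(n)q^n$ satisfies $E_2(A\tau)=(c\tau+d)^2E_2(\tau)+\frac{6}{\pi i}c(c\tau+d)$. Hence $\exp\big(\frac{\pi^2}{3}E_2(\tau)Q(\zz)\big)\phi(\tau,\zz)$ is invariant under $(\tau,\zz)\mapsto(A\tau,\zz/(c\tau+d))$. Differentiating at $\zz=0$ in the directions $x,y\in K$, we find that
$$\langle x,y\rangle\,E_2(\tau)\,\phi(\tau,0)-12\sum_{n,\ell}c(n,\ell)\langle\ell,x\rangle\langle\ell,y\rangle\,q^n$$
is a weakly holomorphic modular form of weight $2$ for $\mathrm{SL}_2(\Z)$. Its constant term vanishes by the residue theorem. That term involves only the integers $c(n,\ell)$ with $n\le0$. As $E_2\equiv1\pmod{24}$ and $\pm\ell$ contribute equally, we get
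$$\langle x,y\rangle\sum_{\ell\in K'}c(0,\ell)\equiv0\pmod{24}.$$
By \eqref{coeff} the sum has the parity of $c(0,0)$, so $8$ divides $\langle x,y\rangle$.

\medskip

(ii) $\Rightarrow$ (i): By Borcherds' theorem, it is enough to find a Jacobi form of index $K$ whose coefficients are non-negative integers and whose constant term is odd. We do this in rank one, then for a sublattice of $K$, and then for $K$.

\medskip

Step 1. \emph{The Jacobi form
$$h=\phi_{0,4}+2\psi^4$$
of index $4$ has non-negative integral coefficients, and $h(\tau,0)\equiv1\pmod 2$ as a Laurent series in $q$.}

Integrality and the congruence are clear. By \eqref{coeff}, we need only check the sign of the coefficient of $q^n\zeta^r$ when $|r|\le4$. Write $P^4=\sum_{n\in\Z}p_nq^n$. By \eqref{psi} we have $\psi^4\ge(\zeta^{-1}+1+\zeta)^4P^4$, so this coefficient of $\psi^4$ is at least $p_n$. Now expand the infinite product in \eqref{phi04}, replace all coefficients by their absolute values, and set $\zeta=1$. The result is at most $P^4$ coefficientwise, because each factor $(1-q^k\zeta^s)^{\pm1}$ contributes at most $(1-q^k)^{-1}$. The coefficient of $q^n\zeta^r$ in $\phi_{0,4}$ is the sum of those of $q^n\zeta^{r-1}$, $q^n\zeta^r$ and $q^n\zeta^{r+1}$ in the infinite product, so it is at least $-p_n$. This proves the claim.

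\medskip

Step 2. \emph{For some sublattice $K_0\subseteq K$ of odd index, there is a Jacobi form $\Phi=\sum C(n,\ell)q^n\zeta^\ell$ of index $K_0$ with non-negative integral coefficients and $C(0,0)$ odd.}

Let $w_1,\dots,w_m$ be a basis of $K$, and let $e_1,\dots,e_m$ be a basis of $K\otimes\mathbb{R}$ with $\langle e_i,e_j\rangle=8\delta_{ij}$. For $t>0$, choose a point $v_i$ of $w_i+2K$ nearest to $te_i$. The matrix expressing the $v_i$ in terms of the $w_i$ is the identity modulo $2$, so the $v_i$ are a basis of a sublattice $K_0$ of odd index. By (ii), the numbers $g_{ij}=\langle v_i,v_j\rangle/8$ are integers. As $t\to\infty$ we have $v_i=te_i+O(1)$, and hence $g_{ij}=t^2\delta_{ij}+O(t)$. Fix $t$ so large that all the integers $d_i=g_{ii}-\sum_{j\ne i}|g_{ij}|$ are non-negative. The identity
$$\frac14\,Q\Big(\sum_i x_iv_i\Big)=\sum_i d_ix_i^2+\sum_{i<j}|g_{ij}|\,\big(x_i+\operatorname{sgn}(g_{ij})\,x_j\big)^2$$
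shows that $Q=4(u_1^2+\dots+u_N^2)$ for linear forms $u_k$, repetitions allowed, that are integral on $K_0$. Multiplying the factors of automorphy, we see that
$$\Phi(\tau,\zz)=\prod_{k=1}^N h\big(\tau,u_k(\zz)\big)$$
is a Jacobi form of index $K_0$. By Step 1, its coefficients are non-negative integers and $\Phi(\tau,0)\equiv1\pmod2$. So $\sum_\ell C(0,\ell)$ is odd, and pairing $\ell$ with $-\ell$ shows that $C(0,0)$ is odd.

\medskip

Step 3. \emph{Put $G=K/K_0$. Then
$$\phi=\frac1{|G|}\sum_{X\in G\times G}\Phi|X$$
is a Jacobi form of index $K$ with non-negative integral coefficients and odd constant term.}

By \eqref{action}, the summands are well defined, and they are permuted by $K\times K$ and by $\mathrm{SL}_2(\Z)$. So $\phi$ is invariant. We have
$$\Phi|(\lambda,\mu)=\sum_n\sum_{\ell\in K_0'}C(n,\ell)\,\e(\langle\ell,\mu\rangle)\,q^{n-Q(\ell)+Q(\ell+\lambda)}\zeta^{\ell+\lambda}.$$
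Averaging over $\mu$ keeps exactly the terms with $\ell\in K'$, and so
$$\phi=\sum_{\lambda\in G}\sum_n\sum_{\ell\in K'}C(n,\ell)\,q^{n-Q(\ell)+Q(\ell+\lambda)}\zeta^{\ell+\lambda}.$$
The exponents of $q$ are bounded below because $n-Q(\ell)$ is, and the coefficients are non-negative integers. The constant term is $\sum_{\lambda\in G}C(Q(\lambda),-\lambda)$. By \eqref{coeff}, the classes $\lambda$ and $-\lambda$ contribute equally to it. Since $|G|$ is odd, these classes are distinct unless $\lambda=0$ in $G$. The constant term therefore has the parity of $C(0,0)$, which is odd. \qed

\section{Examples}

Any sublattice of odd index on which $Q/4$ is a sum of squares of integral linear forms can serve as $K_0$, and for familiar lattices one can often be found by inspection. We give two instances. Their weights are far from minimal, since $h$ already has a large constant term.

\begin{ex}
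Let $K=A_n(8)$, realized as $\{x\in\Z^{n+1}:\sum x_i=0\}$ with $Q(x)=4\sum x_i^2$. We may take $K_0=K$. Thus
$$h(\tau,z_1)\cdots h(\tau,z_{n+1}),\qquad z_1+\dots+z_{n+1}=0,$$
lifts to a holomorphic product of half-integral weight in signature $(n+2,2)$. For $n=2$, products of weight $9/2$ on this lattice were found by computer in \cite{WW}.
\end{ex}

\begin{ex}
Let $K=E_8(8)$. Here $K_0=K$ is impossible: a copy of $E_8$ in $\Z^N$ would be an orthogonal summand, and so would contain a vector of length $1$. However, $E_8$ is generated by $A_8$ and the vector $\gamma=\frac13(2,2,2,-1,-1,-1,-1,-1,-1)$, so we may take $K_0=A_8(8)$, of index $3$. On the hyperplane $z_1+\dots+z_9=0$, Step 3 gives
$$\phi=\frac13\sum_{r,s\in\{-1,0,1\}}q^{8r^2}\,\e\big(8r(z_1+z_2+z_3)\big)\prod_{i=1}^9h\big(\tau,\,z_i+\gamma_i(r\tau+s)\big).$$
Its lift is a holomorphic product of half-integral weight in signature $(10,2)$.
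\end{ex}

\end{document}
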